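# Multiscaling of Distance Structure Functions in Turbulence: The Exact Range of the Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distance structure functions are the moments of the distance over which the velocity first changes by a given amount. We determine all spectra $\delta_q$ of these moments that are compatible with a given spectrum $\zeta_p$ of the ordinary structure functions. For $q\le-1$ we prove the conjectured inversion formula $\delta_{-\zeta_p}=-p$, with no multifractal hypothesis. For $q>-1$ the spectrum lies between the inversion formula and the Kolmogorov line $3q$. Every concave function within these bounds is realized by a homogeneous, isotropic, incompressible random field. For any given $N$, these fields can be chosen to have identical $N$-point distributions.

---

Intermittency in fully developed turbulence is usually measured by the exponents $\zeta_p$ of the moments of velocity differences at a fixed distance [1]. Jensen [2] fixed the velocity difference instead and averaged powers of the distance needed to reach it. In a shell model he found a second multiscaling spectrum $\delta_q$. He left two questions open: how $\delta_q$ is related to $\zeta_p$, and whether the distribution of the distances follows from that of the velocity differences.

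The answer proposed since then is the inversion formula $\delta_{-\zeta_p}=-p$. Biferale et al. [3] obtained it, as a Legendre transform, from a multifractal ansatz, and its consequence $\delta_{-1}=-3$ was noted in [4]. Roux and Jensen [5] derived it for a Cantor measure and found support in shell model data, and Schmitt [6] identified the two forms. Rigorous results of this kind concern measures, that is, monotone signals [7]. For a fluctuating velocity the formula has remained a hypothesis, which experiments have not confirmed in general (see [8] and the discussion in [6]).

We settle both questions for homogeneous random fields. The inversion formula holds for $q\le-1$. At larger orders it gives only one edge of an allowed region, and we determine that region exactly.

Let ${\bf u}({\bf x})$ be a statistically homogeneous field with continuous realizations, and take the outer length as the unit. Fix a unit vector ${\bf e}$. Let $\Delta u(r)$ be either the vector ${\bf u}(r{\bf e})-{\bf u}({\bf 0})$, in which case we put $d=3$, or one fixed component of it, in which case $d=1$. We assume an unlimited inertial range,

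$$S_p(r)=\langle|\Delta u(r)|^p\rangle=r^{\zeta_p+o(1)},\qquad r\to0,\quad p>-d. \tag{1}$$

Lower orders diverge whenever $\Delta u$ has a positive continuous density at zero. We call $\zeta$ *admissible* if it is concave and strictly increasing, with $\zeta_0=0$, $\zeta_3=1$ and $|\zeta_p|\le|p|$. The Kolmogorov and She–Leveque [9] spectra are examples. The distance structure functions are

$$T_q(v)=\langle\ell(v)^q\rangle,\qquad \ell(v)=\min\big\{1,\ \inf\{r>0:|\Delta u(r)|>v\}\big\}, \tag{2}$$

and $\delta_q$ is the limit of $\log T_q(v)/\log v$ as $v\to0$. The inverted spectrum is

$$\delta^*_q=-\inf\{p>-d:\ \zeta_p>-q\}. \tag{3}$$

Thus $\delta^*_{-\zeta_p}=-p$. Beyond the range of $-\zeta$ we have $\delta_q^*=d$ on the right and, if $\zeta$ is bounded, $\delta^*_q=-\infty$ on the left.

**Theorem 1.** *Suppose that (1) holds with an admissible $\zeta$. Then $\delta_q$ exists for $q\le-1$, and*

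$$\begin{aligned}\delta_q&=\delta_q^* &&(q\le-1),\\ 3q\le\delta_q&\le\delta^*_q &&(-1\le q\le0),\\ \delta^*_q\le\delta_q&\le3q &&(q\ge0).\end{aligned} \tag{4}$$

*For $q>-1$ the bounds apply to the lower and upper limits if these differ.*

Hölder's inequality also makes $\delta$ concave when it exists. Our main result is that there is no other constraint.

**Theorem 2.** *Let $\zeta$ be admissible and let $N\ge1$. For every concave function $\delta$ satisfying (4) there is a continuous, homogeneous, isotropic, ergodic, incompressible random field on $\mathbb R^3$ with velocity exponents $\zeta_p$ for all $p>-d$ and distance exponents $\delta_q$ for all real $q$. The fields can be chosen so that, for all ${\bf x}_1,\dots,{\bf x}_N$, the joint distribution of ${\bf u}({\bf x}_1),\dots,{\bf u}({\bf x}_N)$ is the same for every $\delta$.*

Two allowed spectra are $\delta^*$ itself and the function equal to $\delta^*_q$ for $q\le-1$ and to $3q$ for $q\ge-1$. Their convex combinations fill the intervals in (4). For a strictly concave $\zeta$, the only nonzero orders at which $\zeta$ determines $\delta_q$ are therefore $q\le-1$. In particular, a field with She–Leveque exponents can have $\delta_q=3q$ at all positive orders. Table 1 illustrates the bounds. The order 3 enters the proofs only as the root of $\zeta_p=1$.

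We first prove Theorem 1. Throughout, $C$ and $c$ are positive constants independent of the scales. Put $M(r)=\max_{r'\le r}|\Delta u(r')|$. For $r\le1$ we have $\ell(v)<r$ exactly when $M(r)>v$. For $s,q>0$,

$$T_{-s}=1+s\int_0^1 r^{-s-1}P(\ell<r)\,dr,\qquad T_q=q\int_0^1r^{q-1}P(\ell\ge r)\,dr. \tag{5}$$

Let $s>0$. Take $p>0$ such that $\zeta_p<s$ and $\zeta$ is differentiable at $p$, with slope $g>0$. For $0<\epsilon<g$ and $0<\tau<p$, the events $|\Delta u|>r^{g-\epsilon}$ and $|\Delta u|\le r^{g+\epsilon}$ contribute to $S_p$ at most $r^{-\tau(g-\epsilon)}S_{p+\tau}$ and $r^{\tau(g+\epsilon)}S_{p-\tau}$. Both bounds have exponent $\zeta_p+\tau\epsilon+o(\tau)$, so they are negligible for a small fixed $\tau$. Hence

$$P\big(|\Delta u(r)|>r^{g+\epsilon}\big)\ge r^{\zeta_p-p(g-\epsilon)+o(1)}.$$

On this event $\ell(v)\le r$ for $v=r^{g+\epsilon}$. Since $\zeta_p<s$, we get $T_{-s}(v)\ge v^{-p(g-\epsilon)/(g+\epsilon)}$ for small $v$. Letting $\epsilon\to0$ and $p\uparrow-\delta^*_{-s}$ gives $\delta_{-s}\le\delta^*_{-s}$.

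Now let $s>1$. The reverse inequality is trivial if $\delta^*_{-s}=-\infty$. Otherwise take $p$ and $\xi$ with $s<\xi<\zeta_p$. Then $S_p(r)\le Cr^\xi$ for small $r$, and by homogeneity and the triangle inequality for all $r\le1$. We use Kolmogorov's chaining argument. By continuity, $M(r)$ is at most the sum over $j\ge0$ of the largest increment across the $2^j$ dyadic subintervals of $[0,r]$. Therefore

$$\langle M(r)^p\rangle^{1/p}\le\sum_{j\ge0}\big[2^jC(2^{-j}r)^\xi\big]^{1/p}\le Cr^{\xi/p},$$

where the series converges because $\xi>1$. An analogous threshold is known for wavelet leaders from the work of Jaffard [10]. It follows that $P(\ell<r)\le Cv^{-p}r^\xi$, and (5) gives $T_{-s}\le1+Cv^{-p}$. Letting $p\downarrow-\delta^*_{-s}$ proves $\delta_{-s}=\delta^*_{-s}$. The case $s=1$ follows from $T_{-1}\le T_{-s}$ as $s\downarrow1$.

For $q>0$ take $0<p<\delta^*_q$, so that $-\zeta_{-p}<\xi<q$ for some $\xi$. For small $r$,

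$$P(\ell\ge r)\le P(|\Delta u(r)|\le v)\le v^pS_{-p}(r)\le Cv^pr^{-\xi}.$$

The resulting bound on $P(\ell\ge r)$ extends to $r\le1$ by monotonicity. Thus $T_q\le Cv^p$, and $\delta_q\ge\delta_q^*$. Finally, convexity gives $T_q\ge(T_{-1})^{-q}$ for $q\ge0$, and concavity gives the opposite inequality for $-1\le q\le0$. Since $T_{-1}=v^{-3+o(1)}$, these are the bounds by $3q$. This proves Theorem 1.

The idea behind Theorem 2 is the following. Along a line, the eddies of amplitude $a$ that carry the third-order structure function are met about $a^{-3}$ times per unit length. If they are spread evenly, then $\ell(v)\sim v^3$. If they are gathered in rare dense clusters, long calm stretches appear. We tune the clustering to produce $\delta$, and hide it from the $N$-point statistics by matching $N$ moments.

Some ingredients have precedents. Random wavelet series [11] show that the spatial arrangement of coefficients matters beyond their histograms. Processes that share the $N$-point laws of Brownian motion were built in [12], and moment matching is a standard tool for $N$-wise independent bits [13]. Amplitudes defined through supporting lines were used for single-scale statistics in [14].

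Fix $\zeta$, $\delta$ and $N$. A *tangent* of $\zeta$ or $\delta$ means a supporting line $x\mapsto\beta+\alpha x$. It has $\beta\ge0$, because both functions vanish at 0. Let $h\in(0,1/3]$ be the right derivative of $\zeta$ at 3. The left derivative of $\delta$ at $-1$ is $1/h$, so a tangent of $\delta$ at any $q>-1$ has $0\le\alpha\le1/h$. Concavity and (4) also give

$$0\le\delta_q/q\le-\delta_{-s}/s\le3\qquad(q>0,\ 0<s\le1). \tag{6}$$

Divide space into the Voronoi cells of a Poisson process of unit intensity. The cells carry independent, identically distributed data. These include a variable $U$, uniform on $(0,1)$, and an independent fair coin that declares the cell *quiet* or *active*. The field on the segment $[{\bf 0},{\bf e}]$ will depend only on the $K$ cells that meet the ball $|{\bf x}|\le2$. Here $\langle K\rangle<\infty$ and $P(K=1)>0$. For a nonnegative cell variable $f$, let $f^+$ and $f^-$ be its maximum and minimum over these cells. We often use $\langle f^+\rangle\le\langle K\rangle\langle f\rangle$.

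The field is the sum of a background and countably many layers of eddies,

$${\bf u}={\bf G}+\sum_{\rm layers}{\bf V}. \tag{7}$$

The background produces the velocity exponents of negative order. For $r\le1$ define in each cell

$$A(r)=\sup_{0<p<d}\big(Ur^{-\zeta_{-p}}\big)^{1/p}.$$

The numbers $-\zeta_{-p}/p$ lie in $[\zeta_{p'}/p',1]$ for every $p'>0$, and in particular in $[1/3,1]$. Hence

$$A(r)^p\le r^{\zeta_p}\quad(p>0),\qquad xA(r)\le A(xr)\le x^{1/3}A(r)\quad(0<x\le1). \tag{8}$$

For $0<p<p'<d$ we have $A^{-p}\le(r^{\zeta_{-p'}}/U)^{p/p'}$, which is integrable in $U$. Letting $p'\downarrow p$ gives

$$\langle A(r)^{-p}\rangle\le r^{\zeta_{-p}+o(1)}. \tag{9}$$

Take a smooth radial function $\psi\not\equiv0$ supported in the unit ball, and independent vector white noises ${\bf W}_n$. Put ${\bf G}=\sum_{n\ge1}{\bf G}_n$, with

$${\bf G}_n({\bf x})=2^{3n/2}\int A_{\bf z}(2^{-n})\,(\nabla\psi)\big(2^n({\bf x}-{\bf z})\big)\times{\bf W}_n(d{\bf z}),$$

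where $A_{\bf z}$ is the amplitude in the cell containing ${\bf z}$.

Given the cell data, ${\bf G}_n$ is a smooth, divergence-free Gaussian field. On the segment, its value and $2^{-n}$ times its gradient have standard deviations at most $CA^+(2^{-n})$. Its maximum over a piece of length $2^{-n}$ thus has a Gaussian tail on that scale, and its maximum over all $2^n$ pieces has $L^p$ norm at most $CnA^+(2^{-n})$. The same estimate on cubes, with (8), shows that the series converges locally uniformly.

Let $M_G$ be the function $M$ for ${\bf G}$ alone. The $n$th term contributes at most $CA^+(2^{-n})\min(2^nr,n)$ to its $L^p$ norm. Summing with (8) gives

$$\langle M_G(r)^p\mid{\rm cells}\rangle^{1/p}\le C\log(2/r)\,A^+(r)\qquad(p>0). \tag{10}$$

Each layer has an amplitude $a=2^{-k}$, $k\ge1$, and a radius $\lambda$. For every $k$ there are *ordinary* layers with $\lambda=2^{-n}$, $k\le n\le k^2$, and one *critical* layer with $\lambda=a^{1/h}$. A layer has the weight

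$$b=\gamma k^{-4}\inf_{p\ge0}\lambda^{\zeta_p}a^{-p},\qquad\text{so that}\qquad ba^p\le\lambda^{\zeta_p},\quad\sum_{\rm layers}b\le3\gamma. \tag{11}$$

Here $\gamma>0$ is a small constant depending only on $N$. In a critical layer the infimum is attained at $p=3$, so $b=\gamma k^{-4}\lambda a^{-3}$.

For each layer take an independent Poisson process of intensity $\lambda^{-3}$. Its *sites* are the points with no other point within distance $2\lambda$. Each cell has a random occupancy $\theta\in[0,1]$ for the layer, and its sites are occupied independently with probability $\theta$. An occupied site ${\bf z}$ carries the eddy

$$\sigma a\,O\boldsymbol\phi\big(O^T({\bf x}-{\bf z})/\lambda\big).$$

The sign $\sigma$ and the orthogonal matrix $O$ are uniform, and independent for each site. The fixed profile $\boldsymbol\phi$ is smooth, divergence-free and supported in the unit ball, with $|\boldsymbol\phi|\le1$ and $\boldsymbol\phi({\bf 0})\ne0$. The layer ${\bf V}$ is the sum of these eddies, which have disjoint supports.

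It remains to choose the occupancies. In an ordinary layer, $\theta=1$ with probability $b$ and $\theta=0$ otherwise, independently of all else. For the $k$th critical layer, give the cell a further independent uniform variable $U_k$ and define a *spacing*

$$R_k=\begin{cases}\inf_{q>0}\,(a^{\delta_q}/U)^{1/q}&\text{in a quiet cell,}\\[3pt] \max\big\{\lambda,\ \sup_{0<s\le1}(U_ka^{-\delta_{-s}})^{1/s}\big\}&\text{in an active cell.}\end{cases} \tag{12}$$

This is the only place where $\delta$ enters. We claim that, as $k\to\infty$,

$$\langle R_k^q\rangle\le a^{\delta_q+o(1)}\quad(q>0),\qquad\langle R_k^{-s}\rangle=a^{\delta_{-s}+o(1)}\quad(0<s<1). \tag{13}$$

Indeed, (6) gives $R_k^q\le a^{\delta_q}$ in active cells and $R_k^{-s}\le a^{\delta_{-s}}$ in quiet cells. In the other two cases use $R_k^q\le(a^{\delta_{q'}}/U)^{q/q'}$ and $R_k^{-s}\le(a^{\delta_{-s'}}/U_k)^{s/s'}$, average, and let $q'\downarrow q$ and $s'\downarrow s$. For the lower bound take a tangent of $\delta$ at $-s$. An active cell with $U_k\le a^\beta$ has $R_k\le\max(\lambda,a^\alpha)=a^\alpha$. Hence $\langle R_k^{-s}\rangle\ge\frac12a^{\beta-\alpha s}=\frac12a^{\delta_{-s}}$.

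The occupancy corresponding to this spacing is

$$\theta_0=\gamma'k^{-5}\lambda/R_k,$$

where $0<\gamma'\le1/N$ is another small constant. A quiet cell has $R_k\ge a^3\ge\lambda$, and an active cell has $R_k\ge\max(\lambda,U_ka^3)$. Thus $\theta_0\le\gamma'$. Writing $\langle\cdot\rangle'$ for the average with $U$ and the coin fixed, we also have

$$\langle\theta_0\rangle'\le\gamma'k^{-5}\lambda a^{-3}\big[1+\log(a^3/\lambda)\big]\le C(\gamma'/\gamma)\,b,$$

with $C$ depending only on $h$.

We now correct $\theta_0$ so that its first $N$ moments no longer depend on $\delta$. Let $L_1,\dots,L_N$ be the polynomials of degree $N$ such that $L_j$ equals 1 at $j/N$ and vanishes at the other nodes $0,1/N,\dots,1$. Then $|L_j(x)|\le C_Nx$ on $[0,1]$. Choose $\gamma'$, independently of $\delta$, so small that $\mu_j=\langle L_j(\theta_0)\rangle'$ satisfies $|\mu_j|\le b$. By a further random choice, independent of $U_k$, put

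$$\theta=\begin{cases}\theta_0&\text{with probability }\kappa=\dfrac{1-Nb}{1-\sum_j\mu_j},\\[6pt] j/N&\text{with probability }b-\kappa\mu_j,\quad j=1,\dots,N.\end{cases}$$

Since $0<\kappa\le1$, these probabilities are nonnegative, and they sum to one. Lagrange interpolation gives $x^i=\sum_j(j/N)^iL_j(x)$ for $1\le i\le N$. The terms containing $\mu_j$ therefore cancel, leaving

$$\langle\theta^i\rangle'=b\sum_{j=1}^N(j/N)^i,\qquad i=1,\dots,N. \tag{14}$$

Note that $\theta\ge\theta_0$ always. Call a cell *dense* for a critical layer if one of the values $j/N$ was chosen, and for an ordinary layer if $\theta=1$. In either case, given $U$ and the coin, the cell is dense with probability at most $2Nb$, and $\langle\theta\rangle'\le Nb$.

The layers with $k>m$ sum to at most $Cm^22^{-m}$ everywhere, so (7) is continuous and incompressible. Its law is invariant under translations and rotations. It is ergodic because it is a translation-covariant function of independent marked Poisson processes and white noises. Ensemble averages thus agree with the spatial averages used in [2].

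We need three estimates for a layer, all conditional on the cell data. First, the expected number of occupied sites near a given piece of the segment, of length $r\ge0$, gives

$$P(\text{an eddy meets the piece}\mid{\rm cells})\le C\theta^+(1+r/\lambda), \tag{15}$$

with an absolute constant $C$. The other two estimates concern the full field. There is $c_0>0$ such that

$$P(|\Delta u(r)|>c_0a\mid{\rm cells})\ge c\,\theta^-\qquad(10\lambda\le r\le1), \tag{16}$$

$$\langle\ell(c_0a)^q\mid{\rm cells}\rangle\le C(\lambda/\theta^-)^q\qquad(q>0). \tag{17}$$

To see this, call a point ${\bf y}$ of the segment *good* if the ball of radius $4\lambda$ about it contains exactly one Poisson point of the layer, which is an occupied site whose eddy has observed part larger than $c_0a$ in modulus at ${\bf y}$. Such a point lies within $\lambda$ of ${\bf y}$, so the event depends only on the marked points in this ball, and not on their signs. Since $\boldsymbol\phi({\bf 0})\ne0$, it has probability at least $c\theta^-$ if $c_0$ is small.

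Suppose that ${\bf y}=r{\bf e}$ is good and $r\ge10\lambda$. Then $\Delta u(r)=X+\sigma Y$, where $|Y|>c_0a$ and the sign $\sigma$ of that eddy is independent of $(X,Y)$. At least one of $|X+Y|$ and $|X-Y|$ exceeds $c_0a$, which proves (16). The points $10j\lambda{\bf e}$, $j\ge1$, are good independently, and the sign of each of their eddies affects only one of the corresponding increments. Hence $P(\ell(c_0a)>r\mid{\rm cells})\le(1-c\theta^-)^{\lfloor r/10\lambda\rfloor}$, and integration gives (17).

We first check that the field has the prescribed velocity structure functions. Let $p>0$. The increment of a layer is at most $Ca\min(1,r/\lambda)$, and it vanishes unless an eddy covers one of the two endpoints. By (15), (11) and $\zeta_p\le p$,

$$\langle|\Delta V(r)|^p\rangle\le Cba^p\min(1,r/\lambda)^p\le Cr^{\zeta_p}.$$

Take $m=\lceil\log_2(1/r)\rceil$. There are at most $2m^3$ layers with $k\le m$, and the others contribute at most $Cm^2r$ to the increment. With (8) and (10) for the background, this gives $S_p\le r^{\zeta_p+o(1)}$.

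Conversely, take a tangent of $\zeta$ at $p$, whose slope satisfies $0<\alpha\le1$. Let $n$ be the least integer with $10\cdot2^{-n}\le r$, and put $k=\lceil\alpha n\rceil$. For small $r$ this pair defines an ordinary layer, with $b\ge\gamma k^{-4}2^{-n\beta}$. Using (16) on the event $K=1$, we obtain $S_p\ge cba^p\ge r^{\zeta_p+o(1)}$.

Next consider the order $-p$, with $0<p<d$. Choose $n$ with $2\le2^nr<4$. Given the cell data, the values of ${\bf G}_n$ at the two endpoints are independent Gaussians with covariance at least $cA^-(r)^2$ times the identity, and they are independent of the rest of the field. The conditional density of $\Delta u$ is therefore at most $CA^-(r)^{-d}$. Hence $S_{-p}\le C\langle A^-(r)^{-p}\rangle\le r^{\zeta_{-p}+o(1)}$ by (9).

Conversely, take a tangent of $\zeta$ at $-p$. The event $\{K=1,\ U\le r^\beta\}$ has probability $cr^\beta$, and on it $A(r)\le r^\alpha$. Given this event, (15) shows that some eddy covers an endpoint with probability at most $CN\gamma\le1/4$. By (10), $M_G(r)\le Cr^\alpha\log(2/r)$ with probability at least $3/4$. Thus $S_{-p}\ge r^{\beta-\alpha p+o(1)}=r^{\zeta_{-p}+o(1)}$, and (1) is established.

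We proceed to the distance structure functions. Theorem 1 settles $q\le-1$, so two bounds remain for $q>0$ and two for $-1<q<0$. Since $T_q$ is monotone in the threshold, it suffices to prove each bound along a sequence of thresholds $2^{-m(1+o(1))}$.

Let $q>0$. Apply (17) to the $k$th critical layer, where $\lambda/\theta\le Ck^5R_k$. By (13),

$$T_q(c_0a)\le Ck^{5q}\langle R_k^q\rangle\le a^{\delta_q+o(1)}.$$

For the lower bound take a tangent of $\delta$ at $q$, and put $v=2^{-m}$ and $r=v^\alpha$. Consider the event that $K=1$ and that this cell is quiet, with $U\le v^\beta$. It has probability $cv^\beta$. On it, (12) and $0\le\delta_{q'}\le\beta+\alpha q'$ for $q'>0$ give $R_k\ge r$ for all $k\le m$. Moreover $A(r)\le v$. Indeed, for $0<p<d$ and $q'=-\zeta_{-p}$,

$$\beta+\alpha q'\ge\delta_{q'}\ge\delta^*_{q'}=p,$$

so that $Ur^{q'}\le v^p$.

Given this event, the cell is dense for some layer with probability at most $6N\gamma\le1/8$. If it is dense for none, it contains no ordinary eddies. By (15), a critical eddy with $k\le m$ then meets $[{\bf 0},r{\bf e}]$ with probability at most

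$$\sum_{k\le m}C\gamma'k^{-5}(\lambda+r)/R_k\le1/8,$$

for $\gamma'$ small. By (10), $M_G(r)\le Cmv$ with probability at least $3/4$. Including the layers with $k>m$, we find $M(r)\le Cm^2v$ with conditional probability at least $1/2$. Therefore

$$T_q(Cm^2v)\ge cv^{\beta+\alpha q}=cv^{\delta_q}.$$

Now let $q=-s$, with $0<s<1$. Convexity gives $\langle\ell^{-s}\mid{\rm cells}\rangle\ge\langle\ell\mid{\rm cells}\rangle^{-s}$. Using (17) for the $k$th critical layer on the event $K=1$, and then (13), we get

$$T_{-s}(c_0a)\ge ck^{-5s}\langle R_k^{-s}\rangle=a^{\delta_{-s}+o(1)}.$$

For the upper bound define $p$ by $\zeta_p=s$. Then $s\le p$, and $\delta_{-s}\le-p$ by (4). Put $v=2^{-m}$, and let $\ell_G$ and $\ell_V$ be the distances (2), at threshold $v$, of the separate terms in (7). By the triangle inequality,

$$\ell(Cm^3v)^{-s}\le\ell_G^{-s}+\sum_{\text{layers with }k\le m}\ell_V^{-s}. \tag{18}$$

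For $p'>p$, Eqs. (8) and (10) give $P(\ell_G<r)\le Cv^{-p'}r^{\zeta_{p'}}\log^{p'}(2/r)$. Since $\zeta_{p'}>s$, Eq. (5) yields $\langle\ell_G^{-s}\rangle\le Cv^{-p'}$, and we may let $p'\downarrow p$.

A layer has gradient at most $Ca/\lambda$, so $\ell_V\ge c\lambda v/a$. Insert (15) in (5) and split the integral at $r=\lambda$ and $r=\lambda/\theta^+$. Because $s<1$, this gives

$$\langle\ell_V^{-s}\mid{\rm cells}\rangle\le1+C\theta^+\Big(\frac a{\lambda v}\Big)^s+C\Big(\frac{\theta^+}\lambda\Big)^s.$$

By (11), $b\lambda^{-s}\le a^{-p}$. Since $a\ge v$, the middle term has mean at most $Ca^{-p}(a/v)^s\le Cv^{-p}$. In the last term, dense cells contribute at most $Cb\lambda^{-s}\le Cv^{-p}$. The other cells contribute only in critical layers, and then at most $C\langle R_k^{-s}\rangle$. By (13) this is at most $v^{\delta_{-s}+o(1)}$, uniformly in $k\le m$. The sum (18) has $O(m^3)$ terms, so $T_{-s}(Cm^3v)\le v^{\delta_{-s}+o(1)}$. The distance exponents are thus $\delta_q$ at every order.

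Finally we consider the probability distributions. Fix ${\bf x}_1,\dots,{\bf x}_N$. Condition on the tessellation, the variables $U$, the coins, the white noises, and all sites with their signs and orientations. The joint law of these objects does not involve $\delta$. They determine ${\bf G}$, and given them the layers are independent.

In each layer, at most $N$ sites can affect the chosen points, because the eddies are disjoint. The joint law of their occupation is determined by the probabilities that given subsets of them are fully occupied. Each such probability is a product, over cells, of moments $\langle\theta^i\rangle'$ with $i\le N$. These moments equal $b$ in an ordinary layer and are given by (14) in a critical layer. None of them depends on $\delta$, so neither does the law of ${\bf u}({\bf x}_1),\dots,{\bf u}({\bf x}_N)$. This completes the proof of Theorem 2.

The case $N=2$ answers the second question of [2]. No general rule can give the distribution of $\ell$ from the distributions of $\Delta u$, even when the latter are known exactly at every separation. Information at any fixed larger number of points does not provide such a rule either.

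In conclusion, for admissible velocity spectra, concavity and (4) are necessary and sufficient conditions on the distance spectrum. Theorem 1 applies to every continuous homogeneous flow with the scaling (1). Departures from the inversion formula at $q\le-1$ therefore cannot persist in an unlimited inertial range. At the positive orders that are usually measured, distance structure functions can carry information absent from all $N$-point statistics of a given order $N$. The fields of Theorem 2 are kinematic: they have no skewness and are not solutions of the Navier–Stokes equations. Which of the allowed spectra the dynamics selects remains open.

**Table 1.** Values of $\delta_q$ allowed by (4) for $d=3$, taking the published shell model estimates of $\zeta_p$ at face value ([2] for $p>0$, [5] for $p=-2$). The value $\delta_1=2.04$ reported in [2] lies near the lower end of its interval.

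| $p$ | 8 | 6 | 3 | 2 | 1 | $-2$ |
|---|---|---|---|---|---|---|
| $q=-\zeta_p$ | $-2.20$ | $-1.77$ | $-1$ | $-0.73$ | $-0.39$ | $1.0$ |
| $\delta_q$ | $-8$ | $-6$ | $-3$ | $[-2.19,-2]$ | $[-1.17,-1]$ | $[2,3]$ |

---

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[2] M. H. Jensen, Phys. Rev. Lett. **83**, 76 (1999).

[3] L. Biferale, M. Cencini, D. Vergni and A. Vulpiani, Phys. Rev. E **60**, R6295 (1999). Ref. [5] also credits unpublished work of M. Vergassola.

[4] M. Abel et al., Physica D **147**, 12 (2000).

[5] S. Roux and M. H. Jensen, Phys. Rev. E **69**, 016309 (2004).

[6] F. G. Schmitt, arXiv:physics/0505155.

[7] B. B. Mandelbrot and R. H. Riedi, Adv. Appl. Math. **18**, 50 (1997).

[8] B. R. Pearson and W. van de Water, Phys. Rev. E **71**, 036303 (2005).

[9] Z.-S. She and E. Leveque, Phys. Rev. Lett. **72**, 336 (1994).

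[10] See P. Abry, S. Jaffard and H. Wendt, arXiv:1210.0482, Proposition 5, and references therein.

[11] J.-M. Aubry and S. Jaffard, Commun. Math. Phys. **227**, 483 (2002).

[12] H. Föllmer, C.-T. Wu and M. Yor, Ann. Inst. H. Poincaré Probab. Statist. **36**, 447 (2000).

[13] I. Benjamini, O. Gurel-Gurevich and R. Peled, arXiv:1201.3261.

[14] A. Hamzehloo, arXiv:2612.26698.
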